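# Ballistic motion for all times in the resonant nonlinear kicked rotator.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kicked Rotator at its principal quantum resonances, perturbed by a cubic nonlinearity. Two models are considered: the Gross-Pitaevskii equation on a ring, and its variant with a nonlinearity local in momentum. For every kick strength $k$ and every coupling, of either sign, we construct finite energy solutions whose second moment grows as $ct^2$ for $t\to\infty$. The limiting distribution of $p/t$ can be prescribed within a dense class. Every coefficient $0<c<k^2$ occurs, and no solution exceeds $k^2$. Finally, we prove that these solutions are stable over polynomially long times.

Quantum resonance is an interference effect: for special kicking periods successive kicks add coherently, and the energy of the Kicked Rotator grows quadratically in time [1]. Since condensates are a natural setting for this effect, it is important to know whether it survives a mean field interaction. Nonlinear rotators were first studied out of resonance [2,3]. Artuso and Rebuzzini [4] found numerically that the nonlinearity destroys dynamical tunneling, while resonant growth remains ballistic. They left open whether this growth is suppressed at longer times. Later simulations supported its persistence and suggested that the two usual forms of the nonlinearity are asymptotically equivalent [5]. Interactions were also found to dephase, shift and cut off the resonance [6,7]. As far as we know, all this evidence is numerical or heuristic.

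The difficulty is that the nonlinear phase shift of a ballistic packet decays only as $1/t$, so its accumulated effect diverges. Here we prove that no coupling, however strong, imposes a time limit on resonant growth. We do so by constructing an infinite dimensional family of solutions with prescribed asymptotics. The result does not cover arbitrary initial states, and in particular not the plane wave used in simulations.

The construction is a form of modified scattering, introduced for the cubic equation on the line in [8] and extended to large data in [9,10,11]. As in [10], we linearize around the asymptotic profile. Modified scattering was used to obtain unbounded Sobolev norms in [12]. Those theorems rely on dispersion in an unbounded spatial direction. On a ring the packet disperses only along the momentum lattice, where the Gross-Pitaevskii term is nonlocal and the periodic driving creates further resonances.

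We first define the models and state the result. We then analyze the evolution between two kicks, and finally construct the ballistic solutions.

## I. General setting.

We consider $2\pi$-periodic solutions of

$$i\partial_s\psi=\tfrac12\hat p^2\psi+u\,\mathcal N(\psi)+k\cos\vartheta\sum_t\delta(s-t\tau)\,\psi,\tag{1}$$

where $\hat p=\hat n+\beta$, $\hat n=-i\partial_\vartheta$, $\beta$ is the quasimomentum, $k>0$ and $u\in\mathbf R$. A state is identified with its momentum amplitudes through $\psi=(2\pi)^{-1/2}\sum c_ne^{in\vartheta}$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_q$ for the $\ell^q$ norm of the amplitudes. Following [5], there are two choices of nonlinearity:

- Model M1 is the Gross-Pitaevskii equation, $\mathcal N(\psi)=|\psi(\vartheta)|^2\psi(\vartheta)$. We set $g=-u\tau/2\pi$.
- Model M2 has $\mathcal N(\psi)_n=|c_n|^2c_n$, as in [3] and in the evolution operators of [4]. We set $g=u\tau$.

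Both models conserve the norm and have global solutions in $H^1$, in both time directions. Over bounded times their flows are Lipschitz on bounded sets of $L^2$ (see [13] for M1).

The principal resonances are

$$\tau=2\pi\ell,\qquad \ell(1+2\beta)\in2\mathbf Z,\tag{2}$$

with $\ell$ a positive integer. They include the case $\tau=4\pi$, $\beta=0$ of [4]. Under (2) the free linear evolution over one period is a constant phase.

Let $K=e^{-ik\cos\vartheta}$, and let $\psi_t$ be the state just after the $t$-th kick, with amplitudes $\psi_t(n)$. We remove from $\psi_t$ a constant phase per period, specified in Sec. II. The notation $O(t^{a+})$ means $O(t^{a+\epsilon})$ for every $\epsilon>0$, and

$$\|\xi\|_{(t)}=\|\xi\|+t^{-1}\|\hat n\xi\|.$$

A *profile* is a smooth function $f$ with $\|f\|=1$ and compact support in $\{0<|\vartheta|<\pi/2\}$. We put

$$\rho(\vartheta)=\frac{|f(\vartheta)|^2}{k\cos\vartheta},\qquad f_t=f\,e^{-ig\rho\ln t}.\tag{3}$$

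We define the velocity density $F$ by $F(k\sin\vartheta)=\rho(\vartheta)$ for $|\vartheta|<\pi/2$, and $F(v)=0$ for $|v|\ge k$. Such functions $F$ are $L^1$-dense among the probability densities on $[-k,k]$.

**Theorem.** *Assume (2). For both models, every $k>0$ and every real $u$, the following hold.*

*(i) For each profile $f$ there is a normalized solution with $\psi_0\in H^1$ such that*

$$\|\psi_t-K^tf_t\|_{(t)}=O(t^{-1+}).\tag{4}$$

*It is the only $H^1$ solution with $\|\psi_t-K^tf_t\|=O(t^{-\zeta})$ for some $\zeta>1/2$. With $c=\int v^2F(v)\,dv$, it satisfies*

$$\sum_n\Big||\psi_t(n)|^2-\frac1tF\Big(\frac nt\Big)\Big|=O(t^{-1+}),\qquad \langle p^2(t)\rangle=c\,t^2+O(t^{1+}).\tag{5}$$

*(ii) Every $c\in(0,k^2)$ occurs in (5). Every normalized $H^1$ solution has $\limsup\langle p^2(t)\rangle/t^2\le k^2$.*

*(iii) Let $\psi_t$ be as in (i) and $0<\epsilon<1$. There is $C$ such that, for small $\delta$, every normalized $H^1$ solution with $\|\psi_0'-\psi_0\|\le\delta$ obeys*

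$$\|\psi'_t-\psi_t\|\le C\delta\,t^\epsilon\qquad\text{for }1\le t\le\delta^{-2+\epsilon}.$$

The models enter (4) only through $g$. Thus M1 with coupling $u$ and M2 with coupling $-u/2\pi$ share these asymptotic states.

Below, constants may depend on $k,u,\tau,f,\epsilon$. We use stationary and nonstationary phase in their standard uniform form, with errors bounded by finitely many derivatives of the amplitude [14].

## II. The evolution between kicks.

For $m\ne0$ define

$$N_m(c,d,e)_n=\sum_{ab=m}c_{n+a}\bar d_{n+a+b}e_{n+b},\qquad D(c,d,e)_n=c_n\bar d_ne_n,$$

and let $N_0=-D$. A single argument stands for three equal ones. In M1 we substitute

$$c_n(s)=e^{-is(n+\beta)^2/2-isu\|c\|^2/\pi}z_n(s),$$

and obtain

$$i\dot z=\mu\sum_{m\in\mathbf Z}e^{ims}N_m(z),\qquad\mu=-g/\tau.\tag{6}$$

For M2 we omit the factor containing $\|c\|^2$, and get (6) with only the term $m=0$. We treat M1; for M2 the terms with $m\neq0$ are simply deleted.

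Let $S$ be the map $z(0)\mapsto z(\tau)$. By (2), once the constant phase in the substitution is removed, the dynamics is

$$\psi_{t+1}=KS(\psi_t).\tag{7}$$

### A. Expansion for delocalized states.

A delocalized state has unit norm but small $\ell^q$ norm for $q>2$. This gives an expansion parameter at any coupling. Expansions in these spaces go back to [15]; we prove the mixed estimate that we need.

**Lemma 1.** *There are real-multilinear maps $S_j$, $j$ odd, with $S_1(c)=c$ and $S_3=-igD$, having the following properties. For each $2\le q<\infty$ there is $C$ such that, for every $l$,*

$$\|S_j(c_1,\dots,c_j)\|\le C^j\|c_l\|\prod_{i\ne l}\|c_i\|_q .\tag{8}$$

*Moreover*

$$\hat nS_j(c_1,\dots,c_j)=\sum_l(-1)^{l+1}S_j(\dots,\hat nc_l,\dots),\tag{9}$$

*and $S(c)=\sum_jS_j(c,\dots,c)$ for $c\in H^1$ with $\|c\|_q\le1/(2C)$.*

*Proof.* Put $\delta=1/(2q)$ and $\langle\lambda\rangle=1+|\lambda|$. For $r\in\{2,q\}$ and $x(s)=\sum_{\lambda\in(\pi/\tau)\mathbf Z}e^{i\lambda s}x^\lambda$, let

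$$|x|_r=\sum_\lambda\langle\lambda\rangle^\delta\|x^\lambda\|_r.$$

For $\lambda\ne0$ set $\mathcal Ie^{i\lambda s}=(e^{i\lambda s}-1)/(i\lambda)$, and let $\mathcal I1$ be the $2\tau$-periodic extension of $|s|$. Then $\mathcal I=\int_0^s$ on $[0,\tau]$, and $\mathcal Ie^{i\lambda s}$ has norm at most $C\langle\lambda\rangle^{\delta-1}$.

We claim that $\mathcal T=-i\mu\,\mathcal I\sum_me^{ims}N_m$ satisfies

$$|\mathcal T(x_1,x_2,x_3)|_r\le C|x_l|_r\prod_{i\ne l}|x_i|_q,\qquad l=1,2,3.\tag{10}$$

It suffices to take $x_i=e^{i\lambda_is}c_i$. Let $\lambda=\lambda_1-\lambda_2+\lambda_3$, and let $M_{ab}$ be the $\ell^r$ norm in $n$ of $c_1(n+a)c_2(n+a+b)c_3(n+b)$. By Hölder's inequality, with $q'=q/(q-1)$, the left side of (10) is at most

$$C\Big(\sum\langle ab+\lambda\rangle^{(\delta-1)q'}\Big)^{1/q'}\Big(\sum M_{ab}^q\Big)^{1/q},$$

where $ab\ne0$ or $a=b=0$.

The equation $ab=m$ has $O(\langle m\rangle^{0+})$ such solutions, and $(1-\delta)q'>1$. Since $\langle m\rangle\le\langle m+\lambda\rangle\langle\lambda\rangle$, the first factor is at most $C\langle\lambda\rangle^\delta\le C\prod\langle\lambda_i\rangle^\delta$.

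Jensen's inequality with weights $|c_l|^r$ gives

$$M_{ab}^q\le\|c_l\|_r^{q-r}\sum_n|c_l|^r\prod_{i\neq l}|c_i|^q,$$

each factor being evaluated at its shifted index. The three indices run independently over $\mathbf Z$ as $n,a,b$ do. The second factor is therefore at most $\|c_l\|_r\prod_{i\ne l}\|c_i\|_q$, and (10) follows.

Now iterate $z=c+\mathcal T(z)$. The term of degree $j$ is a sum over at most $C^j$ ternary trees, and its value at $s=\tau$ defines $S_j$. Applying (10) at each vertex gives (8). The identity $n=(n+a)-(n+a+b)+(n+b)$ gives (9). The series thus converges in $C([0,\tau];H^1)$ to the solution of (6). Finally $S_3=-igD$, because $\int_0^\tau e^{ims}ds=0$ for $m\ne0$. ∎

### B. The quintic term.

To reach finite energy solutions we also need the structure of $S_5$. Let $\gamma^0_a=\delta_{a0}$. For $i=1,2$ let $\gamma^i_a=a^{-i}$ if $a\ne0$, and $\gamma_0^i=0$. Set

$$B_{ij}(c,d,e)_n=\sum_{a,b}\gamma^i_a\gamma^j_b\,c_{n+a}\bar d_{n+a+b}e_{n+b}.$$

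In particular $B_{00}=D$ and $B_{11}=\sum_{m\ne0}N_m/m$.

**Lemma 2.** *For $c\in H^1$, $S_5(c)$ is a finite linear combination of terms $B(B'(c),c,c)$, $B(c,B'(c),c)$ and $B(c,c,B'(c))$, with $B,B'\in\{B_{00},B_{11},B_{20}\}$.*

*Proof.* By continuity we may take $c$ finitely supported. Equation (6) has Hamiltonian $\sum e^{ims}H_m$, where $H_m=\frac\mu2\sum_n\bar z_nN_m(z)_n$. Introduce the derivations

$$L_m=-i\sum_n\big(\partial_{\bar z_n}H_m\,\partial_{z_n}-\partial_{z_n}H_m\,\partial_{\bar z_n}\big).$$

The second order term of the Dyson expansion is

$$\sum_{m,m'}\int_0^\tau\!\!\int_0^se^{ims+im's'}ds'ds\;L_{m'}L_m=\frac{\tau^2}2L_0^2+\frac\tau i\sum_{m\ne0}\frac1m\Big([L_0,L_m]+\frac12[L_m,L_{-m}]\Big),$$

and $S_5$ is obtained by applying it to $z$. The terms containing $L_0$ have the stated form, with $B_{00}$ and $B_{11}$.

The Poisson bracket of $H_m$ and $H_{-m}$ is a fixed multiple of $\|N_m(z)\|^2-\|N_{-m}(z)\|^2$. The remaining term is hence proportional to $\partial Z/\partial\bar z$, where $Z=\sum_{m\ne0}m^{-1}\|N_m(z)\|^2$. We claim that

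$$Z=\sum_{n\ne l}\frac{|z_n|^4|z_l|^2}{(n-l)^2}.\tag{11}$$

This cancellation is a known consequence of the integrability of the unkicked equation (see [16]), and it can be checked directly.

Indeed $Z$ is a sum of monomials $z_{n_1}z_{n_2}z_{n_3}\bar z_{l_1}\bar z_{l_2}\bar z_{l_3}$ with $\sum n_i=\sum l_i$ and $\sum n_i^2=\sum l_i^2$. The symmetrized coefficient is

$$\frac19\sum_j\sum_{i<i'}\frac1{(l_j-n_i)(l_j-n_{i'})},$$

where terms with zero denominator are omitted. The polynomials $\prod(x-n_i)$ and $\prod(x-l_j)$ differ by a constant $\Delta$.

If $\Delta\ne0$, the inner sum equals $(3l_j-\sum n_i)/\Delta$, and the sum over $j$ vanishes. If $\Delta=0$, the two triples coincide up to order. Three distinct entries then give $\sum_j\prod_{i\ne j}(n_j-n_i)^{-1}=0$, and three equal entries give nothing. Entries $n,n,l$ give $(n-l)^{-2}/9$ for each of nine orderings. This proves (11).

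Hence $\partial Z/\partial\bar z=2B_{20}(z,z,D(z))+B_{20}(D(z),z,z)$. ∎

## III. Ballistic solutions.

### A. Approximate solution.

Let $I=(-\pi/2,\pi/2)$. We write $h_t\in\mathcal C^a$ if the functions $h_t$ are supported in a fixed compact subset of $I$ and every $C^M$ norm is $O(t^{a+})$. Terms that are $O(t^{-\infty})$ in every $C^M$ will be omitted. They remain negligible under the $B_{ij}$, which are bounded on $\ell^1$ with polynomial weights.

For $h_t\in\mathcal C^a$, stationary phase and interpolation give

$$\|K^th_t\|_q+t^{-1}\|\hat nK^th_t\|_q=O(t^{a-1/2+1/q+}),\qquad2\le q\le\infty.\tag{12}$$

For $\Psi^0_t=K^tf_t$ the stationary point is $k\sin\vartheta=n/t$, so that

$$|\Psi_t^0(n)|^2=t^{-1}F(n/t)+O(t^{-2+})\tag{13}$$

uniformly in $n$. For $|n|\ge2kt$ the amplitudes are $O(|n|^{-\infty})$.

**Lemma 3.** *Let $h_i\in\mathcal C^{a_i}$ and $a=a_1+a_2+a_3$. Then $B_{ij}(K^th_1,K^th_2,K^th_3)\in K^t\mathcal C^{a-1}$, and*

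$$D(K^th_1,K^th_2,K^th_3)\in K^t\Big[\frac{h_1\bar h_2h_3}{tk\cos\vartheta}+\mathcal C^{a-2}\Big].\tag{14}$$

*Proof.* Let $\sigma_i(x)=\sum_n\gamma_n^ie^{inx}$. This function is a polynomial on each of the intervals $(-2\pi,0)$ and $(0,2\pi)$. Regard the $h_i$ as functions on the line, supported in a compact set $\Sigma\subset I$. Then $K^{-t}B_{ij}$ is the periodization in $\vartheta$ of

$$\frac1{2\pi}\iint\sigma_i(y)\sigma_j(x)e^{it\Phi}h_1(\vartheta+x)\bar h_2(\vartheta+x+y)h_3(\vartheta+y)\,dx\,dy,$$

where

$$\Phi=-4k\sin\frac x2\,\sin\frac y2\,\cos\Big(\vartheta+\frac{x+y}2\Big).$$

The sine is strictly increasing on $I$. On the support of the integrand we therefore have

$$\partial_y\Phi=k[\sin(\vartheta+y)-\sin(\vartheta+x+y)]=-xG,$$

with $G$ smooth and positive, and similarly for $\partial_x\Phi$. One integration by parts in $y$ bounds the integral by

$$O(t^{a+})\int_{-\pi}^\pi\min(1,1/t|x|)\,dx=O(t^{a-1+}).$$

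Next, $\partial_\vartheta\Phi$ is $xy$ times a smooth function. Hence $\partial_\vartheta e^{it\Phi}=y\tilde G\,\partial_ye^{it\Phi}$ with $\tilde G$ smooth. Integration by parts produces no boundary term at $y=0$. Each $\vartheta$-derivative is thus an integral of the same type, with amplitude smooth on each closed quadrant, and obeys the same bound.

If $\vartheta$ stays away from $\Sigma$, both $x$ and $y$ stay away from zero and the integral is negligible. A cutoff near $\Sigma$ then proves the first statement.

For $D$ the amplitude is smooth. The only critical point is $x=y=0$, where $\Phi=-kxy\cos\vartheta+\dots$. Stationary phase gives (14) with remainder $O(t^{a-2+})$ in $C^0$. The remainder is $O(t^{a-1+})$ in every $C^M$, so interpolation places it in $\mathcal C^{a-2}$. ∎

**Lemma 4.** *There is $h_t\in\mathcal C^{-1}$ such that $\Psi_t=K^t(f_t+h_t)$ satisfies*

$$r_t:=KS(\Psi_t)-\Psi_{t+1},\qquad\|r_t\|_{(t)}=O(t^{-3+}).$$

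*Proof.* Take any $h_t\in\mathcal C^{-1}$ and use (8), (9) and (12) with $q$ large. The terms of $S(\Psi_t)$ of degree at least seven are $O(t^{-3+})$ in $\|\cdot\|_{(t)}$, and so is $S_5(\Psi_t)-S_5(\Psi_t^0)$.

By Lemmas 2 and 3, $S_5(\Psi_t^0)\in K^t\mathcal C^{-2}$. By (3), $f_{t+1}-f_t+ig\rho f_t/t\in\mathcal C^{-2}$, which cancels the leading cubic term in (14). Up to an admissible error we are left with

$$K^{-t-1}r_t=e_t+h_t-h_{t+1}-\frac{ig}t\Big(2\rho h_t+\frac{f_t^2}{k\cos\vartheta}\bar h_t\Big),$$

where $e_t\in\mathcal C^{-2}$ does not depend on $h_t$.

Write $h_t=e^{-ig\rho\ln t}\tilde h_t$, and define $\tilde e_t$ in the same way. The right side lies in $\mathcal C^{-3}$ provided

$$\tilde h_{t+1}=(1+Y/t)\tilde h_t+\tilde e_t,\qquad Yh=-\frac{2ig\,f}{k\cos\vartheta}\,\mathrm{Re}(\bar fh).$$

Since $Y^2=0$, a solution is

$$\tilde h_t=-\sum_{t'\ge t}\Big(1-Y\sum_{j=t}^{t'}\frac1j\Big)\tilde e_{t'}\in\mathcal C^{-1}.\qquad∎$$

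### B. Linearized dynamics.

The leading linearization of (7) around $\Psi^0_t$ is

$$\mathcal L_tw=K\big[w-ig\big(2|\Psi^0_t|^2w+(\Psi_t^0)^2\bar w\big)\big],$$

where products and conjugation act on momentum amplitudes. By (13), $\mathcal L_t=K+O(1/t)$, so it is invertible for $t\ge t_0$. Let $U(t,t')$ be its propagator from time $t'$ to time $t$.

The direct estimate of $U$ is a power law with exponent proportional to $|g|$, which is useless at strong coupling. The next lemma removes this exponent.

**Lemma 5.** *For each $\epsilon>0$ and $t,t'\ge t_0$,*

$$\|U(t,t')\|\le C_\epsilon\max(t/t',t'/t)^\epsilon.$$

*Proof.* We show that there is $C_0$ with the following property. For each $\Lambda\geq2$ and all large $T$,

$$\|U(t_2,t_1)^{\pm1}\|\le2C_0(1+\ln\Lambda),\qquad T\le t_1\le t_2\le\Lambda T.\tag{15}$$

Choosing $\Lambda$ so that the right side is below $\Lambda^\epsilon$, and multiplying over successive intervals, gives the lemma.

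*Step 1: kernels.* Put $w_t=K^ty_t$. In the position representation

$$y_{t+1}=(1+A_t)y_t,\qquad A_ty=-ig(2P_ty+Q_t\bar y),$$

where the bar now conjugates $y(\vartheta)$, and $\|A_t\|\le C/t$.

Let $\check F(x)=(2\pi)^{-1}\int F(v)e^{ivx}dv$, a Schwartz function. By (13) and Poisson summation, up to $O(t^{-2+})$ in operator norm,

$$P_t(\vartheta,\vartheta')=e^{itk(\cos\vartheta-\cos\vartheta')}\sum_j\check F\big(t(\vartheta-\vartheta'+2\pi j)\big).$$

For $Q_t$ write $\vartheta=\phi+x/2$ and $\vartheta'=\phi-x/2$, with $\phi\in(-\pi/2,\pi/2]$ and $x$ defined modulo $4\pi$. Its kernel is

$$\frac{e^{itk(\cos\vartheta+\cos\vartheta')}}{2\pi}\int e^{-2itk\cos\phi\cos\xi}f_t(\phi+\xi)f_t(\phi-\xi)\,d\xi .$$

The only stationary point is $\xi=0$. Up to a uniform error $O(t^{-3/2+})$,

$$Q_t(\vartheta,\vartheta')=\alpha_t(\phi)e^{it\Omega},\qquad\alpha_t(\phi)=\frac{e^{i\pi/4}f_t(\phi)^2}{\sqrt{4\pi tk\cos\phi}},$$

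where

$$\Omega=k(\cos\vartheta+\cos\vartheta'-2\cos\phi)=-4k\cos\phi\,\sin^2(x/4).$$

*Step 2: frozen coefficients.* Fix $\vartheta_0$ and put $b=k\cos\vartheta_0$, $v=k\sin\vartheta_0$. Define $A^0_t$ on $L^2(\mathbf R)$ in the same way as $A_t$, using the convolution kernels

$$P^0_t(x)=e^{-itvx}\check F(tx),\qquad Q_t^0(x)=\alpha_t(\vartheta_0)e^{-itbx^2/4}.$$

After Fourier transformation, the continuous time equation $\dot y=A_t^0y$ reads

$$it\,\partial_t\hat y(J)=2gF(v+J/t)\,\hat y(J)+\frac{gf_t(\vartheta_0)^2}be^{iJ^2/bt}\,\overline{\hat y(-J)}.$$

We claim that its propagator $V$ satisfies

$$\|V(t_2,t_1)^{\pm1}\|\le C_0\big(1+\ln(t_2/t_1)\big),\tag{16}$$

uniformly in $\vartheta_0$. This is the logarithmic growth found for a closely related linearization by Banica and Vega [17].

If $f(\vartheta_0)=0$, the last term is absent and $V$ is unitary. Otherwise put $\lambda=\ln t$, $\nu=gF(v)$ and $\kappa=J^2/(2bt)$. Write $\hat y(\pm J)=e^{i\kappa+i\arg f_t(\vartheta_0)}z_\pm$. After removing a common phase, the vector $\mathbf z=(z_+,\bar z_-)$ obeys

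$$i\partial_\lambda\mathbf z=\begin{pmatrix}d&\nu\\-\nu&-d\end{pmatrix}\mathbf z,\qquad d=\nu-\kappa+e,$$

where $e=g[F(v+J/t)+F(v-J/t)-2F(v)]$. We have $\partial_\lambda\kappa=-\kappa$, $|e|\le C\min(1,\kappa)$ and $|\partial_\lambda e|\le C$.

Choose a constant $\kappa_0\geq1$ such that $\kappa\ge\kappa_0$ implies $|d|\ge\kappa/2\ge2|\nu|$. In this range

$$\mathcal E=|\mathbf z|^2+(2\nu/d)\,\mathrm{Re}(\bar{\mathbf z}_1\mathbf z_2)$$

is comparable to $|\mathbf z|^2$, and it would be conserved if $d$ were constant. Thus $|\partial_\lambda\mathcal E|\le C\mathcal E/\kappa$. As $\int d\lambda/\kappa\le1/\kappa_0$, the propagator is bounded there.

On an interval starting at $\lambda_1$ where $\kappa\le\kappa_0$, the matrix differs by $O(e^{-(\lambda-\lambda_1)})$ from the constant nilpotent matrix with $d=\nu$. The flow of the latter grows linearly, and $\int_0^\infty e^{-\lambda}(1+\lambda)^2d\lambda<\infty$. Variation of constants and Gronwall's inequality give the bound $C(1+\lambda-\lambda_1)$.

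These $2\times2$ propagators have unit determinant, so their inverses have the same norm. This proves (16).

*Step 3: comparison.* From now on constants may depend on $\Lambda$. Let $\eta=T^{-1/4}$ and $\eta'=T^{-9/20}$. Take a real $\chi\in C_c^\infty(-1,1)$ with unit $L^2$ norm, and define the isometry

$$(Wy)(\vartheta_0,X)=\eta^{-1/2}\chi(X/\eta)\,y(\vartheta_0+X).$$

Let $A^0_t$ and $V$ act on $X$ for each $\vartheta_0$. We claim that, uniformly for $T\le t_1\le t_2\le\Lambda T$,

$$\Big\|W\sum_{t_1\le t<t_2}A_t-\int_{t_1}^{t_2}A_t^0\,dt\;W\Big\|=O(T^{-1/20}).\tag{17}$$

The errors dropped in Step 1 contribute only $O(T^{-1/2+})$.

We first discard the kernels for $|x|>\eta'$. For $P_t$ and $P_t^0$, with $x=\vartheta-\vartheta'$, these parts are negligible. For $Q_t$, the total variation of $\alpha_t$ in $t$ is $O(T^{-1/2})$. Summation by parts gives

$$\Big|\sum_tQ_t\Big|\le CT^{-1/2}\min\big(T,\,1/\mathrm{dist}(\Omega,2\pi\mathbf Z)\big),\tag{18}$$

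and the sum vanishes unless $\phi\in\mathrm{supp}f$.

Fix a small $x_0>0$. For $\eta'<|x|\le x_0$ the bound (18) is at most $CT^{-1/2}x^{-2}$. The same bound holds for $\int Q_t^0dt$ at all $|x|>\eta'$. These parts have norm $O(T^{-1/2}/\eta')=O(T^{-1/20})$.

The region $|x|\geq x_0$ contains the resonances $\Omega\in2\pi\mathbf Z$ created by the driving. There

$$\partial_\vartheta\Omega=k(\sin\phi-\sin\vartheta),\qquad\partial_{\vartheta'}\Omega=k(\sin\phi-\sin\vartheta').$$

Both vanish only if $x=0$, or if $x=2\pi$ and $\phi=0$. The second case is excluded by the support of $f$. Moreover, where $\partial_\vartheta\Omega=0$ we have $\cos\vartheta=\pm\cos\phi$, so

$$\partial_\vartheta^2\Omega=k\big(\tfrac12\cos\phi-\cos\vartheta\big)\ne0,$$

and likewise for $\vartheta'$.

We can therefore cover the region by finitely many boxes of the following kind. In one variable $\Omega$ has a nonvanishing first derivative, and in the other a nonvanishing first or second derivative. Along the two coordinate directions, the set $\mathrm{dist}(\Omega,2\pi\mathbf Z)<\varepsilon$ has measure $O(\varepsilon)$ and $O(\varepsilon^{1/2})$ respectively. The line integrals of (18) are then $O(T^{-1/2}\ln T)$ and $O(1)$. By Schur's test this region contributes $O(T^{-1/4+})$.

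It remains to treat $|x|\le\eta'$. For a kernel $E$ and convolution kernels $E^0$ supported there, Minkowski's inequality gives

$$\|WE-E^0W\|\le C\int\sup_{\vartheta_0,\,|\vartheta-\vartheta_0|\le\eta}\Big(|E(\vartheta,\vartheta-x)-E^0(x)|+\frac{|x|}\eta|E^0(x)|\Big)dx.\tag{19}$$

The kernels $P_t$ and $P_t^0$ differ by at most $Ct\eta|x||\check F(tx)|$. Summing (19) over $t$ gives $O(\eta+1/\eta T)$. Replacing $\sum P^0_t$ by the integral costs $O(1/T)$, because the multiplier $t^{-1}F(v+J/t)$ has time derivative $O(t^{-2})$.

The phases of $Q_t$ and $Q_t^0$ differ by $O(T\eta\eta'^2)=O(T^{-3/20})$, and their amplitudes by $O(T^{-1/2}\eta\ln T)$. Also $|\partial_tQ^0_t|\le CT^{-1/2}\eta'^2$. Hence $\sum Q_t-\int Q^0_tdt=O(T^{7/20})$ pointwise, and (19) is at most

$$C\big(T^{7/20}\eta'+T^{1/2}\eta'^2/\eta\big)=O(T^{-1/10}).$$

This proves (17).

*Step 4: propagators.* Let $\tilde U(t,t')=K^{-t}U(t,t')K^{t'}$ and $E_t=WA_t-\int_t^{t+1}A^0_{t'}dt'\,W$. Telescoping gives

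$$W\tilde U(t_2,t_1)-V(t_2,t_1)W=\sum_{t_1\le t<t_2}V(t_2,t+1)\big[E_t+O(T^{-2})\big]\tilde U(t,t_1).$$

The two propagators are bounded and change by $O(1/T)$ per step. The partial sums of $E_t$ are $O(T^{-1/20})$ by (17). Summation by parts shows that the right side is $O(T^{-1/20})$.

Since $W$ is an isometry, (16) gives upper and lower bounds on $\|\tilde Uy\|/\|y\|$. For large $T$ these imply (15). ∎

### C. Proof of the Theorem.

Write $\psi_t=\Psi_t+w_t$. Then (7) becomes

$$w_{t+1}=\mathcal L_tw_t+G_t(w_t)+r_t,\qquad G_t(w)=K[S(\Psi_t+w)-S(\Psi_t)]-\mathcal L_tw .$$

If $t$ is large and $\|w\|,\|w'\|\le R\le t^{-1/2}$, then

$$\|G_t(w)-G_t(w')\|\le C(t^{-2+\epsilon}+t^{-1/2}R)\,\|w-w'\|.\tag{20}$$

For the cubic term this follows from $\|\Psi_t\|_\infty=O(t^{-1/2})$ and $\|\Psi_t-\Psi^0_t\|_\infty=O(t^{-3/2+})$. For the higher terms it follows from (8) and (12), with $q$ large. By (9) and (12), the estimate also holds with $\|\cdot\|_{(t)}$ in place of $\|\cdot\|$ throughout.

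Next, $\hat n\mathcal L_t=\mathcal L_t\hat n+k\sin\vartheta\,\mathcal L_t$. For $t'\ge t$ this gives

$$\hat nU(t,t')=U(t,t')\hat n-\sum_{t<j\le t'}U(t,j)\,k\sin\vartheta\,U(j,t'),$$

and Lemma 5 yields

$$\|U(t,t')\xi\|_{(t)}\le C(t'/t)^{1+\epsilon}\|\xi\|_{(t')}.\tag{21}$$

*Existence.* Consider the map

$$w_t\mapsto-\sum_{t'\ge t}U(t,t'+1)\big[G_{t'}(w_{t'})+r_{t'}\big]$$

on the unit ball of the norm $\sup_{t\ge T}t^{3/2}\|w_t\|_{(t)}$. By Lemma 4, (20) and (21), the image is $O(t^{-2+\epsilon})$ and the Lipschitz constant is $O(T^{-1+\epsilon})$. For large $T$ the map is a contraction of the ball.

Its fixed point gives an $H^1$ solution of (7) for $t\ge T$, which we continue backwards to $t=0$. Since $h_t\in\mathcal C^{-1}$, (4) holds. The norm is conserved and tends to $\|f\|=1$, so the solution is normalized.

The first formula in (5) follows from (4) and (13). The second follows from (4) and

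$$\|\hat nK^tf_t\|=\|tk\sin\vartheta\,f_t-i\partial_\vartheta f_t\|=t\sqrt c+O(\ln t).$$

*Uniqueness.* We may assume $1/2<\zeta<1$. The difference $\Delta_t$ of two solutions with the stated decay satisfies $U(t,t')\Delta_{t'}\to0$ as $t'\to\infty$. Lemma 5 and (20) then give

$$\|\Delta_t\|\le C\sum_{t'\ge t}(t'/t)^\epsilon\,t'^{-1/2-\zeta}\|\Delta_{t'}\|.$$

So $\sup_{t\ge T}t^\zeta\|\Delta_t\|$ is at most $CT^{1/2-\zeta}$ times itself, and vanishes for large $T$. This completes (i).

*Range of the coefficient.* A narrow profile moved across $(0,\pi/2)$ gives, by continuity, any prescribed $c\in(0,k^2)$.

For the upper bound, note that a kick increases $\|\hat p\psi\|$ by at most $k$. In M2 this quantity is constant between kicks, and the bound follows.

In M1 the quantity $\mathcal H=\|\hat p\psi\|^2+u\int|\psi|^4$ is constant between kicks, and kicks do not change $|\psi|$. We have $\int|\psi|^4\le C(1+\|\hat p\psi\|)$. For a large constant $C'$, the number $\Gamma=(\mathcal H+C')^{1/2}\ge1$ thus differs from $\|\hat p\psi\|$ by a bounded amount. Hence

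$$\Gamma_{t+1}^2\le\Gamma_t^2+2k\Gamma_t+C,$$

which gives $\limsup\Gamma_t/t\le k$. This proves (ii).

*Stability.* Let $\Delta_t=\psi'_t-\psi_t$ and $\epsilon'=\epsilon/16$. Up to a fixed large time $T$ we have $\|\Delta_t\|\le C\delta$, because the flow is Lipschitz. Afterwards, as long as $\|\Delta_t\|\le t^{-1/2-\epsilon'}$, Lemma 5 and (20) give

$$t^{-\epsilon'}\|\Delta_t\|\le C\delta+C\sum_{T\le t'<t}t'^{-1-\epsilon'}\big(t'^{-\epsilon'}\|\Delta_{t'}\|\big).$$

Gronwall's inequality yields $\|\Delta_t\|\le C\delta t^{\epsilon'}$. For small $\delta$ and $t\le\delta^{-2+\epsilon}$, this is below $t^{-1/2-\epsilon'}$. Induction on $t$ proves (iii). ∎

## IV. Conclusions.

We have shown that a cubic nonlinearity of any strength is compatible with ballistic growth for all times at the principal resonances of the Kicked Rotator. This holds both for the simplified model and for the full Gross-Pitaevskii equation. Along the solutions constructed, the nonlinearity survives asymptotically only as a logarithmic phase, which does not affect the limiting distribution of $p/t$. The growth coefficients fill the interval $(0,k^2)$, whose upper end cannot be exceeded.

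This answers the long time question of [4] for an infinite dimensional family of initial states, and over polynomially long times for their neighborhoods. It remains open for a prescribed state such as a plane wave. Such a state has weight on both halves of the circle, and also at $\vartheta=\pm\pi/2$, where the dispersion degenerates. Resonances of higher order, including those used in [4] to study tunneling, are also not covered.
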